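# Provably Exact Unsupervised Clustering of Topological Phononics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion maps can group phononic lattices by their real-space projectors, but the groups need not be topological phases. We construct a similarity for which they provably are. It requires no labels, no list of symmetries and no index formula, and it takes polynomially many matrix operations in any fixed dimension. If the projectors satisfy one checkable locality inequality, two samples are almost surely similar if and only if a local, symmetric, gapped deformation connects them, with spare dimers allowed. The main step is a proof that the spectral localizer is a complete invariant of finite samples for arbitrary internal and point-group symmetry. The result covers random, amorphous, higher-order and line-gapped non-Hermitian lattices, and it holds already for two samples.

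---

Mechanical lattices support protected edge and corner modes, and some do so without any periodicity [1]. The relevant invariant depends on the dimension and on the symmetry, which may be unknown. It is therefore useful to read the phases directly from unlabeled samples.

Diffusion maps [2] were applied to this task by Rodriguez-Nieva and Scheurer [3]. Long, Ren and Chen [4] clustered phononic lattices using the entrywise distance between real-space projectors, and demonstrated the method numerically. Later work changed the distance or searched for adiabatic paths [5]. Long, Zhang and Xue [6] test whether the straight line between two flattened Bloch Hamiltonians has a gap closing that survives symmetric perturbations. None of these works proves that the clusters of nonperiodic samples equal their phases.

A separate approach reduces a sample to one finite matrix, the spectral localizer [7]. Chaou, Grushin and d'Ornellas [8] and Yuan and Qi [9] extended it to general spatial symmetries, which they take as input. A local gapped deformation preserves the class of the localizer, but clustering also needs the converse. For general symmetry, Ref. [9] leaves the converse conditional on a conjecture modeled on Kitaev's proposal [10]. Infinite systems have K-theoretic classifications [11], and Chung and Shapiro [12] proved completeness of the strong invariants for infinite systems in the ten Altland–Zirnbauer classes.

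In this Letter we prove the converse for finite samples with any internal and point-group symmetry, under an explicit size condition. We then turn it into an exact clustering method that finds the symmetry from the data. The localizer and its symmetry action are taken from Refs. [7–9], and the straight-line test from Ref. [6]. Our deformation is a finite-dimensional adaptation of Atiyah's rotation trick and the Bott–Dirac oscillator [13]. The results are analytical, and the proof of the theorem is in the Supplement.

We first describe the data. Complex spaces are regarded as real spaces of twice the dimension, so unitary and antiunitary operators are both orthogonal. Sample $n=1,\dots,N$ consists of site positions $x=(x_1,\dots,x_d)$ and the projector $P_n$ onto the modes below a cutoff frequency. Put

$$Q_n=1-P_n-P_n^\dagger . \tag{1}$$

In each sample choose a window with $L$ degrees of freedom that includes every site within distance $\rho$ of the origin. Let $E_n$ project onto it. We assume that the window sites span $\mathbb R^d$ and that

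$$\rho\ge 5dJ\xi,\qquad J=\max_n\|Q_n\|,\qquad \xi=\max_{n,\,|u|=1}\|[u\cdot x,Q_n]E_n\|. \tag{2}$$

All norms are operator norms. The length $\xi$ is a correlation length, and $J=1$ for Hermitian systems. Only the columns of $Q_n$ inside the window enter $\xi$, so the outer edge may be gapless.

Set $R=\rho/(\sqrt2J)$. We represent the sample by the pair $Z_n=(X_n,H_n)$ on $\mathbb R^L$, where $X_n=xE_n/R$ and $H_n=E_nQ_nE_n$. A *symmetry* is an orthogonal matrix $g$, with a sign $c$ and a matrix $O\in O(d)$, such that

$$gH_ng^\dagger=cH_n,\qquad g(u\cdot X_n)g^\dagger=(Ou)\cdot X_n \tag{3}$$

for all $n$ and $u$. Let $G$ be the group of all symmetries, or any prescribed closed subgroup. For complex data we include multiplication by $i$ in $G$.

Phases are defined by deformation. Fix any $\varepsilon$ with $\xi/R<\varepsilon\le0.3/d$. A pair $(X,H)$ of symmetric matrices, with commuting $X_j$, is *$\Delta$-admissible* if it obeys Eq. (3) for $G$ and

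$$\|[u\cdot X,H]\|<\varepsilon\quad(|u|=1),\qquad H^2+|X|^2>\Delta. \tag{4}$$

The first condition is locality. The second keeps the gap open in the interior while allowing boundary modes. Equation (2) makes every $Z_n$ $0.9$-admissible.

A *dimer stack* is a pair $\big(Y\oplus Y,\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\big)$. Here $Y$ is a covariant position tuple on a finite-dimensional representation of $G$, and $G$ acts on the stack by $g\oplus cg$. Two samples are *in the same phase* if, after the same dimer stack is added to both, a continuous path of $0.6$-admissible pairs joins them.

To define the similarity, let $\Lambda$ be the exterior algebra of $\mathbb R^d$, with creation operators $a_j^\dagger$ and parity $\gamma_0$. Put $\gamma_j=a_j^\dagger+a_j$ and $\beta_j=a_j^\dagger-a_j$. These $2d+1$ matrices anticommute pairwise. The localizer and its flattening are

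$$\mathcal L_n=H_n\gamma_0+X_n\cdot\gamma,\qquad S_n=\operatorname{sgn}\mathcal L_n . \tag{5}$$

They have size $\nu=2^dL$, and $G$ acts by $\hat g=g\otimes\Lambda(cO)$.

Call a matrix $M$ *even* if it commutes with all $\hat g$ and $\beta_j$. Call it *odd* if $\hat gM\hat g^\dagger=cM$ and $\beta_jM=-M\beta_j$. Each $S_n$ belongs to the set $\mathcal S$ of odd symmetric involutions. Let $\mathcal U$ be the identity component of the group of even orthogonal matrices.

Draw independent Haar-random $U_n\in\mathcal U$, choose a failure probability $p$, and set

$$s_{nn'}=\tfrac12\sigma_{\min}\big(U_nS_nU_n^\dagger+U_{n'}S_{n'}U_{n'}^\dagger\big),\qquad
K(n,n')=\begin{cases}1,&s_{nn'}>p/(N\nu)^2,\\0,&\text{otherwise,}\end{cases} \tag{6}$$

where $\sigma_{\min}$ is the smallest singular value.

**Theorem.** *Assume Eq. (2).*

*(i) Samples $n$ and $n'$ are in the same phase if and only if $S_n$ and $S_{n'}$ are connected in $\mathcal S$. If $X_n=X_{n'}$, the deformation can keep every site fixed.*

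*(ii) Samples in different phases always have $s_{nn'}=0$. Samples in the same phase satisfy $\Pr(s_{nn'}\le t)\le\nu^2t/2$. Hence, with probability at least $1-p$, $K(n,n')=1$ for exactly the pairs in the same phase.*

*(iii) For fixed $d$, the full symmetry group and its kernel $K$ can be computed with $\mathrm{poly}(N,L)$ exact matrix operations and Gaussian draws.*

*(iv) Suppose the samples share their sites. Enlarging the window does not change the partition into phases, provided that the same group $G$ acts on both windows and Eq. (2) holds with $\xi$ measured on the larger one.*

On the event in (ii), the diffusion matrix $K(n,n')/\sum_{n''}K(n,n'')$ averages within each phase. Its eigenvalue $1$ has multiplicity equal to the number of phases present, and all its other eigenvalues vanish. No dense sampling of parameters is needed. The partition also does not depend on $\varepsilon$, so the deformation can be as local as the data, up to arbitrarily small slack.

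**Phononic chains with random couplings.** Coupling signs alone can defeat the kernel of Ref. [4]. Take a ring with sites at $j+\frac14$, $-M\le j<M$. Let $Q_e$ have unit couplings on the bonds $(2j,2j+1)$, and let $Q_o$ have them on the other bonds. Consider the four samples $Q=\pm Q_e,\pm Q_o$, with $P=(1-Q)/2$. All six entrywise $\ell^1$ distances equal $2M$. That kernel therefore treats all pairs alike, whatever its width.

There are nevertheless two phases. Use the window $-w\le j<w$, with $w$ even and $6\le w<M$. Then Eq. (2) holds with $\rho=w$ and $\xi=1$, and $G=\{\pm1,\pm\Gamma\}$ with $\Gamma=(-1)^j$. Each dimer can be carried out to $|X|>1$, have its coupling reversed, and be returned. Thus $Q$ and $-Q$ are in the same phase.

On the other hand, $(H+\Gamma X)^2=H^2+X^2+\Gamma[X,H]$ is positive definite along every admissible path, so the signature of $H+\Gamma X$ is conserved. It is $0$ for $\pm Q_e$. For $\pm Q_o$ the two unpaired end sites give $-2$. By the theorem, Eq. (6) finds these two phases.

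**Amorphous phononic insulators.** The positions $X_n$ may differ between samples, so no coarse-graining is needed. A mobility gap also suffices. Suppose that $J$ and the density of degrees of freedom are bounded and that, given the positions,

$$\mathbb E\,\|(Q_n)_{xx'}\|\le Ce^{-|x-x'|/\ell}$$

for all $x$ and all $x'$ in the window. This is the usual localization estimate for a projector [14].

Split the commutator in Eq. (2) at distance $r\ge1$. Row and column sums bound the near part by $C'r^{d+1}$. The far part has expected norm at most $C'Le^{-r/2\ell}$. Markov's inequality then gives $\xi=O(\log^{d+1}(NL/p))$ with probability at least $1-p$. For $L=O(\rho^d)$, Eq. (2) therefore holds once $\rho$ is large enough.

**Higher-order phononic phases.** Equation (3) includes mirrors, rotations of any order, and their products with antiunitary or chiral operations. Projective actions, as in the quadrupole model, are included too. Reference [4] found that the learned quadrupole transition is displaced in a finite sample. Part (iv) gives a condition that excludes such drift: samples that satisfy it are grouped in the same way by the small window and by the large one.

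**Non-Hermitian phononic lattices.** A line gap gives an oblique projector $P$. Write $1-2P=Q+A$ with $A=P^\dagger-P$. The identity $(1-2P)^2=1$ gives $QA=-AQ$ and

$$(Q+tA)^2=1+(1-t^2)A^\dagger A\ge1,\qquad 0\le t\le1. \tag{7}$$

Thus $Q^2\ge1$, and $1-2P$ deforms to $Q$ with the line gap open. This is the standard Hermitian flattening [15], and the theorem classifies the flattened samples.

In conclusion, one inequality on the projectors guarantees that unsupervised clusters coincide with deformation classes. The classes are stable ones, and neither the number of spare dimers nor $\|H\|$ along the path is restricted. Weak and fragile distinctions, point-gap topology and symmetries that hold only on average are outside this definition. Learning $G$ assumes that the data obey it exactly. Part (i) establishes completeness for finite windows; we do not claim the equivalence of infinite-lattice classifying spaces conjectured in Ref. [9].

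---

## Supplement

**A. Admissibility of the data.** Locality follows from $\xi/R<\varepsilon$. The permitted range of $\varepsilon$ is nonempty because $\xi/R\le\sqrt2/(5d)$.

For a unit vector $\psi$ in the window,

$$\rho\|(1-E)Q\psi\|\le\big\||x|Q\psi\big\|\le J\big\||x|\psi\big\|+\sqrt d\,\xi .$$

Equation (7) gives $\|Q\psi\|\ge1$ and $J\ge1$. Squaring the last display therefore yields

$$1\le\|H\psi\|^2+\big\||X|\psi\big\|^2+2d\xi^2/\rho^2 .$$

Hence $H^2+|X|^2\ge0.92$.

For any $\Delta$-admissible pair we have the standard estimate [7,8]

$$\mathcal L^2=H^2+|X|^2+\sum_j[H,X_j]\gamma_0\gamma_j>\Delta-0.3 . \tag{S1}$$

**B. Random rotations.**

**Lemma 1.** *If $S,S'\in\mathcal S$ and $S+S'$ is invertible, then $S'$ lies in the $\mathcal U$-orbit of $S$. These orbits are the path components of $\mathcal S$. For $S'$ uniform on the orbit of $S$,*

$$\Pr\big[\tfrac12\sigma_{\min}(S+S')\le t\big]\le\nu^2t/2 .$$

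*Proof.* Since $1+S'S=(S+S')S$, the even orthogonal matrix $S'S$ has no eigenvalue $-1$. It equals $e^{2A}$ for a unique antisymmetric $A$ with $\|A\|<\pi/2$. By uniqueness $A$ is even. The identity $S(S'S)S=(S'S)^{-1}$ similarly gives $SAS=-A$. Therefore

$$S'=e^ASe^{-A},\qquad \tfrac12\sigma_{\min}(S+S')=\cos\|A\|. \tag{S2}$$

The orbits are thus open and path connected, which proves the first two claims.

Give an orbit the metric induced by the trace form on $\mathcal U$. We use two standard facts [16].

- This normal homogeneous metric has nonnegative curvature. Its geodesics from $S$ are $e^{tA}Se^{-tA}$, with $A$ even, antisymmetric and anticommuting with $S$.
- By Bishop's comparison theorem, nonnegative curvature makes the Jacobian of the exponential map nonincreasing along each ray, up to the first conjugate point.

By Eq. (S2), the exponential map is a diffeomorphism from the ball $\|A\|<\pi/2$ onto the set $\det(S+S')\ne0$. Its inverse is $\frac12\log(S'S)$. This set has full measure, because the determinant is analytic on the connected orbit and is nonzero at $S'=S$.

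Let $k\le\nu^2/2$ be the dimension of the orbit, and let $0\le t<1$. By monotonicity of the Jacobian, the ball scaled by $1-t$ has an image of probability at least $(1-t)^k\ge1-kt$. On that image $\cos\|A\|>\sin(\pi t/2)\ge t$. ∎

Part (ii) follows from Lemma 1, part (i) and a union bound.

**C. Removing a common summand.**

**Lemma 2.** *If $S\oplus S''$ and $S'\oplus S''$ are connected through odd symmetric involutions, then so are $S$ and $S'$.*

*Proof.* By Lemma 1, their component contains a $T$ for which both $T+(S\oplus S'')$ and $T+(S'\oplus S'')$ are invertible. Write $T$ in blocks.

Suppose $(T_{22}+S'')v=0$. Then $\|T_{22}v\|=\|v\|$, and orthogonality of $T$ forces $T_{12}v=0$. So $T+(S\oplus S'')$ annihilates $(0,v)$, and $v=0$. We may therefore define the odd symmetric matrix

$$M=T_{11}-T_{12}(T_{22}+S'')^{-1}T_{21}.$$

For any $z$, put $v=-(T_{22}+S'')^{-1}T_{21}z$. Then $T(z,v)=(Mz,-S''v)$. Comparing norms shows that $M$ is orthogonal, so $M\in\mathcal S$. Moreover,

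$$\big(T+(S\oplus S'')\big)(z,v)=\big((M+S)z,\,0\big),$$

so $M+S$ is invertible. The same holds for $M+S'$. Lemma 1 connects both $S$ and $S'$ to $M$. ∎

Along a $0.6$-admissible path the localizer stays invertible by Eq. (S1). Lemma 2 removes the dimer stack, which proves the "only if" direction of (i).

For (iv), let $E'\ge E$ be the larger window and $R'\ge R$ its scale. First decrease the scale from $R'$ to $R$. The localizer stays invertible by Sec. A. Next put $f_t=E+t(E'-E)$ and $H_t=f_tQf_t$, and decrease $t$ from $1$ to $0$. The commutators with $u\cdot X$ remain at most $\xi/R$.

Split $\psi=\psi_1+\psi_2$ according to $E$ and $E'-E$. Then $\|H\psi_1\|\le\|H_t\psi\|+J\|\psi_2\|$, and $|X|^2\ge2J^2$ on the range of $E'-E$. Hence

$$\|H_t\psi\|^2+\big\||X|\psi\big\|^2\ge\tfrac12\|H\psi_1\|^2+\big\||X|\psi_1\big\|^2+\|\psi_2\|^2\ge0.45\|\psi\|^2 .$$

By Eq. (S1) the localizer again stays invertible. At $t=0$ it is the direct sum of the small-window localizer and $X\cdot\gamma$ on the added sites. The second summand is common to all samples, so (iv) follows from Lemma 2 and (i).

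**D. A finite oscillator.** The matrices $O$ in Eq. (3) permute a finite spanning set of sites, so they form a finite group $F$. Fix $\eta>0$ and an integer $m\ge2$.

Consider polynomials in $y\in\mathbb R^d$, with the Gaussian measure of variance $\eta/2$ per coordinate. In terms of ladder operators, $y_j=\sqrt{\eta/2}\,(b_j+b_j^\dagger)$. The level operator is $\mathcal N=\sum_jb_j^\dagger b_j$. Let $r_m(k)$ equal $1$ for $k\le m$, equal $0$ for $k\ge2m$, and be linear in between. Define

$$\chi=r_m(\mathcal N),\qquad \tau=r_{3m}(\mathcal N),\qquad D=\tau D_\infty\tau,\qquad D_\infty=\sqrt{\eta/2}\sum_j\beta_j(b_j-b_j^\dagger).$$

Now take a product Gauss–Hermite quadrature rule exact to degree $12m+2$, and average it over $F$. This gives an $F$-invariant measure $\mu$ with finite support. Polynomials of degree at most $6m+1$ embed isometrically in $L^2(\mu)$.

The operators $\chi$ and $D$ are supported on levels at most $6m$. Extend them by zero to the finite-dimensional space $\Lambda\otimes L^2(\mu)$. Their products with $y_j$ are unchanged by this transfer, and the multiplication operators $y_j$ still commute exactly. Also, $D$ anticommutes with $\gamma_0,\dots,\gamma_d$.

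Each $b_j$ lowers the level by one and has norm at most $\sqrt k$ on levels up to $k$. The ramps have slope at most $1/m$, and $[y_j,D_\infty]=-\eta\beta_j$. Consequently

$$\|[\chi,y_j]\|,\ \|[\chi,D]\|\le C\sqrt{\eta/m},\qquad \|[y_j,D]\|\le C\eta, \tag{S3}$$

where $C$ depends only on $d$. The last bound uses $\|[y_j,\tau]\|=O(\sqrt{\eta/m})$ and $\|D_\infty\tau\|=O(\sqrt{\eta m})$.

Put $B=y\cdot\gamma+D$, and let $\Pi$ project onto the vacuum $\Omega=1\otimes1$. On levels at most $2m$, the ladder relations give

$$B^2=2\eta\Big(\mathcal N+\sum_ja_j^\dagger a_j\Big),\qquad |y|^2+D^2=\eta(2\mathcal N+d).$$

These levels form an invariant subspace of both nonnegative operators, and they contain the support of $\chi$. On the whole space, therefore, $B\Pi=0$ and

$$B^2\ge2\eta(\chi-\Pi),\qquad B^2\ge2\eta m\,\chi(1-\chi),\qquad |y|^2+D^2\ge2\eta m\,\chi(1-\chi). \tag{S4}$$

**E. Construction of the deformation.** We now prove the "if" direction of (i). Let $Z=(X,H)$ and $Z'=(X',H')$ be $0.9$-admissible, with flattened localizers connected in $\mathcal S$.

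*Equal positions.* Suppose first that $X=X'$. Flattening linearly and using Eq. (S1), we obtain a path of odd symmetric matrices $\mathcal L_t$ from $\mathcal L'$ to $\mathcal L$ with $\mathcal L_t^2>0.6$. Choose $\kappa$ larger than $\|H-H'\|^2$ and than every $\|\mathcal L_t-\mathcal L\|^2$.

We work on $\mathbb R^L\otimes\Lambda\otimes L^2(\mu)$. The group acts by $\hat g$ together with the rotation $O$ of $y$. Then $y$ is covariant, $\chi$ and $\Pi$ are invariant, and $D$ and $y\cdot\gamma$ acquire the sign $c$. Every pair below is therefore $G$-symmetric.

Choose $\eta$ small and put $\lambda_0=\max(1,\sqrt{\kappa/2\eta})$. Then choose $m$ large, with $2\eta m\ge\kappa$. We write $o(1)$ for terms of norm $O(\eta+\lambda_0\sqrt{\kappa\eta/m})$. They can be made smaller than the slack in all our strict inequalities.

If $M,M'$ act on one tensor factor and $0\le q\le1$ on another, then

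$$\big(M(1-q)+M'q\big)^2=M^2(1-q)+M'^2q-(M-M')^2q(1-q). \tag{S5}$$

In particular, $H_q=H(1-q)+H'q$ satisfies

$$H_q^2+|X|^2>0.9-\kappa q(1-q),\qquad \|[u\cdot X,H_q]\|<\varepsilon. \tag{S6}$$

The slack is independent of $q$, as one sees by diagonalizing $q$. The deformation has four stages.

*Stage 1.* Use positions $X$ and the Hamiltonian $H_q\gamma_0+\lambda B$, where $q$ commutes with $\gamma_0$. Its square is

$$H_q^2+\lambda^2B^2+\lambda(H'-H)[B,q]\gamma_0 .$$

Start at $q=\Pi$ and raise $\lambda$ from $0$ to $\lambda_0$. Then move $q$ linearly from $\Pi$ to $\chi$; along this segment $q(1-q)\le\chi-\Pi$. Finally lower $\lambda$ to $1$. Throughout, Eq. (S4) gives $\lambda^2B^2\ge\kappa q(1-q)$, and the commutator term is $o(1)$. Equation (S6) gives admissibility.

*Stage 2.* For $0\le\theta\le\pi/2$, use

$$Y=X\cos\theta-y\sin\theta,\qquad \mathbf H=H_\chi\gamma_0+V\cdot\gamma+D,\qquad V=X\sin\theta+y\cos\theta .$$

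The positions $Y_j$ commute. Locality holds because $\|[u\cdot Y,\mathbf H]\|\le\|[u\cdot X,H_\chi]\|+o(1)$. Using $|V|^2+|Y|^2=|X|^2+|y|^2$ and Eq. (S3), we find

$$\mathbf H^2+|Y|^2=H_\chi^2+|X|^2+|y|^2+D^2+\sin\theta\sum_j[H_\chi,X_j]\gamma_0\gamma_j+o(1).$$

By Eqs. (S4) and (S6), this exceeds $0.9-d\varepsilon\ge0.6$.

*Stage 3.* The positions are now $-y$, and the Hamiltonian is $\mathcal L(1-\chi)+\mathcal L'\chi+D$. The whole original sample has become an internal index, so the path $\mathcal L_t$ is an on-site change. Take

$$\mathbf H=\mathcal L(1-\chi)+\mathcal L_t\chi+D .$$

Its commutators with $y$ are $o(1)$. Odd matrices anticommute with $D$, so the cross term involving $D$ in $\mathbf H^2$ is $(\mathcal L_t-\mathcal L)[\chi,D]=o(1)$. Equations (S4) and (S5) give

$$\mathbf H^2+|y|^2\ge\mathcal L^2(1-\chi)+\mathcal L_t^2\chi+o(1)>0.6 .$$

*Stage 4.* The Hamiltonian is now $\mathcal L+D$. Run stages 2 and 1 backwards with $H'$ replaced by $H$.

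The complete path joins $Z'\oplus W$ to $Z\oplus W$. Here $Z'$ and $Z$ occupy $\mathbb R^L\otimes\Omega$, and $W=(X,H\gamma_0)$ occupies $\mathbb R^L\otimes\Omega^\perp$.

It remains to replace $W$ by dimers, using the standard inverse of Ref. [10]. For a pair $(Y,h)$, let its bar be $(Y,-h)$ with group action $cg$. On the sum of the two, consider

$$\begin{pmatrix}h\cos\phi&\sin\phi\\ \sin\phi&-h\cos\phi\end{pmatrix},\qquad 0\le\phi\le\pi/2. \tag{S7}$$

This matrix is $G$-symmetric and local, and its square is $h^2\cos^2\phi+\sin^2\phi$. So $W\oplus\overline W$ deforms admissibly to a dimer stack. Adding $\overline W$ to the path shows that $Z$ and $Z'$ are in the same phase.

*Keeping the sites fixed.* Let $Z'_\theta$ and $Z_\theta$ be the pairs of stage 2 and of its reverse in stage 4. They have the same positions. Write $\approx$ for equivalence by a path with fixed positions, allowing dimer stacks. Stage 3 gives $Z'_{\pi/2}\approx Z_{\pi/2}$.

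The conditions (4) are open. Equation (S7) therefore remains admissible when its two blocks are taken at sufficiently close angles $\theta$ and $\theta'$, uniformly by compactness. Thus $Z'_\theta\oplus\overline{Z'_{\theta'}}$ and $Z_\theta\oplus\overline{Z_{\theta'}}$ deform to the same pair with fixed positions. If $Z'_{\theta'}\approx Z_{\theta'}$, it follows that

$$Z'_\theta\oplus\big(\overline{Z'_{\theta'}}\oplus Z'_{\theta'}\big)\approx Z_\theta\oplus\big(\overline{Z_{\theta'}}\oplus Z_{\theta'}\big).$$

Both brackets deform to the same dimer stack, so $Z'_\theta\approx Z_\theta$. Finitely many such steps reach $\theta=0$. Stage 1 and Eq. (S7) move no sites, so $Z'\approx Z$.

*Different positions.* Choose covariant position tuples $X^{(0)}=X,X^{(1)},\dots,X^{(k)}=X'$ by scaling $X$ down to zero and then scaling $X'$ up. Take $k$ even, with $\|u\cdot(X^{(i)}-X^{(i-1)})\|<\varepsilon$ for unit $u$.

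Introduce copies $A_0,\dots,A_k$ of $\mathbb R^L$ with action $g$, and copies $B_1,\dots,B_k$ with action $cg$. Give $A_i$ and $B_i$ the positions $X^{(i)}$. Define two systems:

- $\tilde Z$ has $H$ on $A_0$ and unit dimer couplings between $A_i$ and $B_i$.
- $\tilde Z'$ has $H'$ on $A_k$ and unit dimer couplings between $A_{i-1}$ and $B_i$.

Both are $0.9$-admissible, and they have equal positions. Scaling the dimer positions to zero deforms $\tilde Z$ to $Z\oplus T$, where $T$ is a dimer stack at the origin. It deforms $\tilde Z'$ to $Z'\oplus T$, up to a cyclic permutation of the $A_i$. That permutation lies in the connected group $SO(k+1)$, which commutes with $G$, so it can be undone continuously.

Hence $\tilde Z$ and $\tilde Z'$ have connected flattened localizers. The equal-position case applies to them and completes the proof of (i). ∎

**F. Computing the symmetry and the rotations.** A matrix $O$ is determined by the images of $d$ linearly independent site positions. There are therefore at most $2L^d$ candidates $(c,O)$. For each, solve the linear equations

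$$gH_n=cH_ng,\qquad g(u\cdot X_n)=\big((Ou)\cdot X_n\big)g$$

for an arbitrary matrix $g$. If an invertible solution exists, a Gaussian random solution is almost surely invertible. Its orthogonal polar factor is then a symmetry, because $g^\dagger g$ commutes with all the data.

The solutions for $(c,O)=(1,1)$ form an algebra $\mathcal C$ closed under $\dagger$. The group $G$ is generated by the symmetries just found and the orthogonal elements of $\mathcal C$. Those elements span $\mathcal C$: symmetric elements are combinations of spectral reflections, and antisymmetric ones are derivatives of rotations. The even algebra is therefore the solution space of polynomially many linear equations.

The polar factor $W$ of a standard Gaussian even matrix is Haar distributed on the even orthogonal group. By Wedderburn's theorem, this group is a product of groups $O(k)$, $U(k)$ and $Sp(k)$. Almost surely $W$ has eigenvalue $-1$ in exactly those $O(k)$ factors where its determinant is $-1$, and the eigenvalue is simple in each such factor.

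Let $r$ equal $-1$ on $\ker(W+1)$ and $+1$ on the orthogonal complement. Then $r$ lies in the component of $W$, and its conjugacy class depends only on that component. Let $W'$ be an independent copy of $W$. Given the component of $W$, the matrix $W'rW'^\dagger$ is independent of $W$. Hence $U=WW'rW'^\dagger$ is Haar distributed on $\mathcal U$.

Every step, including Eqs. (5) and (6), consists of Gaussian draws and of matrix products, linear solves and diagonalizations of polynomial size. This proves (iii). ∎
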